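\documentclass[10pt,oneside,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Exts}{\operatorname{Ext}^1_{\mathrm{ss}}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tor}{\text{ or }}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\title{Extensions and Equivalences of Blocks\\ for Lie Superalgebras of Type $W(n)$}
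\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $W(n)$, $n\ge3$, be the Lie superalgebra of derivations of the complex Grassmann algebra on $n$ generators. Its simple finite-dimensional modules were found by Bernstein and Leites~\cite{BL}. Shomron~\cite{Sh} proved that, up to parity change, the blocks of finite-dimensional modules are categories $\M_t$ indexed by $t\in\CC/\ZZ$, and that all of them are wild. His proof constructs extensions between Kac modules whose weights differ by a root of degree one. He proposed computing all extensions between generic Kac modules, and conjectured that the blocks $\M_t$ with $t\notin\ZZ$ are equivalent to one another.

In this paper we compute $\Ext^1$ between any two simple finite-dimensional $W(n)$-modules (Theorem~\ref{thm:ext}). No genericity is assumed, and the principal block is included. Besides loops and the arrows of degree one, the Ext-quiver has a short list of arrows of degree two, some of which exist only for $n=4$ and $2t\in\ZZ$. The atypical simple modules form a doubly infinite chain with arrows in both directions.

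We then classify the blocks up to equivalence (Theorem~\ref{thm:blocks}): $\M_s$ and $\M_t$ are equivalent as $\CC$-linear categories only if $s-t\in\ZZ$. Thus Shomron's conjecture fails for every $n\ge3$ and every pair of distinct classes in $\CC/\ZZ$. For $n\neq4$ the non-principal blocks have the same quiver, and we recover $t$ from its quadratic relations. We also determine the equivalent pairs when linearity is not required.

The closest earlier work is~\cite{Sh}, from which we borrow a semicontinuity argument and the treatment of the Euler field. Characters, relative cohomology and blocks of parabolic categories for $W(n)$ are studied in \cite{Ser}, \cite{BKN} and~\cite{DSY}. For ordinary vector fields, extensions of tensor modules were computed by Feigin and Fuchs~\cite{FF} on the line, and by Lecomte and Ovsienko~\cite{LO} for symmetric tensors in higher dimension. Our first family of degree two is an odd analogue of the Vey cocycle in~\cite{LO}. Continuous invariants of individual modules over vector fields on the line appear in the work of Conley and Larsen~\cite{CL}.

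\section{Conventions}

Throughout, $n\ge3$, $V$ has basis $\xi_1,\dots,\xi_n$, and $\Lambda=\bigwedge V$. We write $W=W(n)=\bigoplus_{k\ge-1}W_k$, where $W_k=\Lambda^{k+1}\otimes V^*$ and $W_0=\gl(n)$. Put
\[
E_{ij}=\xi_i\partial_j,\qquad e_k=E_{kk},\qquad E=\textstyle\sum e_k,\qquad X_{ab}^c=\xi_a\xi_b\partial_c\quad(a,b,c\text{ distinct}).
\]
The space $W_1$ is spanned by the $X_{ab}^c$ and the $\xi_pe_k$ ($p\ne k$), and it generates $W_{\ge1}$. The symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. For a monomial $g\in\Lambda$, the notation $k\in g$ means that $\xi_k$ divides~$g$.

Weights are written in the basis $\veps_i$ dual to the $e_i$. We put $|\lambda|=\sum\lambda_i$, $\one=(1,\dots,1)$ and $\veps_I=\sum_{i\in I}\veps_i$. The letters $\lambda,\mu$ denote dominant weights, so that $\lambda_i-\lambda_{i+1}\in\ZZ_{\ge0}$. The simple $\gl(n)$-module $L_\lambda$ has highest vector $v_\lambda$, and $v_\lambda^*$ is the corresponding coordinate function.

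The category $\M_t$ consists of the finite-dimensional $W$-modules whose generalised weights lie in $t\one+\ZZ^n$, the weight $\nu$ having parity $|\nu|-nt$. Parity is thus determined by the action of $E$, and we suppress it. We write $\Ext^1$ for extensions in $\M_t$, and $\Exts$ for extensions that are semisimple over $W_0$.

Let $U$ be a finite-dimensional semisimple $\gl(n)$-module. A homomorphism $\varphi\colon U\otimes L_\lambda\to L_\mu$ is determined by its \emph{symbol} $u\mapsto\langle v_\mu^*,\varphi(u\otimes v_\lambda)\rangle$, a functional on the weight space $U_{\mu-\lambda}$. By~\cite{PRV}, a functional is a symbol exactly when
\begin{equation}\label{prv}
\text{it vanishes on }U_{\mu-\lambda}\cap E_{i+1,i}^{\lambda_i-\lambda_{i+1}+1}U\text{ for all }i.
\end{equation}

We have $W_1=\s\oplus VE$, where $\s\cong L_\theta$ and $\theta=\veps_1+\veps_2-\veps_n$. The weights of $\s$ form the set
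\[
A=A'\cup\{\veps_1,\dots,\veps_n\},\qquad A'=\{\veps_a+\veps_b-\veps_c\mid a,b,c\text{ distinct}\}.
\]
Let $N_{\lambda\mu}=[\s\otimes L_\lambda:L_\mu]$. By~\eqref{prv}, this is $1$ if $\mu-\lambda\in A'$. If $\mu-\lambda=\veps_a$, it is one less than the number of distinct values among the $\lambda_k$, $k\ne a$. Otherwise it is~$0$.

\section{Kac modules}

It is convenient to realise Kac modules by coinduction. Let $T(\lambda)=\Lambda\otimes L_\lambda$ be coinduced from the $W_{\ge0}$-module $L_\lambda$; it is the Kac module $K(\lambda+\one)$ of~\cite{Sh}. For $a\ne b$ and any $c$,
\begin{equation}\label{action}
\xi_a\xi_b\partial_c\quad\text{acts as}\quad \xi_a\xi_b\partial_c\otimes1+\xi_a\otimes E_{bc}-\xi_b\otimes E_{ac}.
\end{equation}
The dual of $T(\lambda)$ is $T(\lambda^\vee)$, where $\lambda^\vee=(-1-\lambda_n,\dots,-1-\lambda_1)$. The \emph{atypical} weights are
\[
\omega_j=(j,0,\dots,0)\quad(j\ge0),\qquad\omega_j=(-1,\dots,-1,j)\quad(j\le-1),
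\]
and all other weights are \emph{typical}. Dominance shows that
\begin{equation}\label{atyp}
\text{if $\lambda_k=-[k<a]$ for all $k\ne a$, then $\lambda$ is atypical.}
\end{equation}

We use the following result of~\cite{BL}; see also~\cite{Ser}. For typical $\lambda$ the module $T(\lambda)$ is simple. The module $T_j=T(\omega_j)$ has a simple socle $S_j$, and there is an exact sequence
\begin{equation}\label{derham}
0\to S_j\to T_j\to S_{j+1}\to0\qquad(j\in\ZZ).
\end{equation}
Every simple module occurs exactly once among the typical $T(\lambda)$ and the $S_j$. Note that $S_0=\CC$, $\omega_j^\vee=\omega_{-1-j}$ and $S_j^*=S_{-j}$.

Let $M$ be semisimple over $W_0$. By Frobenius reciprocity, $\Exts(M,T(\mu))$ is the space of $W_0$-equivariant maps $\varphi\colon W_{\ge1}\otimes M\to L_\mu$ satisfying
\begin{equation}\label{cocycle}
\varphi([X,Y],m)=\varphi(X,Ym)-(-1)^{\bar X\bar Y}\varphi(Y,Xm),
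\end{equation}
modulo the coboundaries $\varphi(X,m)=\beta(Xm)$ with $\beta\in\Hom_{W_0}(M,L_\mu)$.

\begin{lemma}\label{low}
Let $S$ be the socle of $T(\lambda)$. Then $\Exts(S,T(\mu))=0$ if $|\mu|\le|\lambda|$. If $|\mu|=|\lambda|+1$, its dimension is $N_{\lambda\mu}+[(\lambda,\mu)=(\omega_j,\omega_{j+1})\text{ for some }j]$.
\end{lemma}
\begin{proof}
In the first case there are no cochains. In the second, every map $W_1\otimes L_\lambda\to L_\mu$ is a cocycle. The component $S'$ of $S$ of degree $|\lambda|+1$ equals $W_1L_\lambda$, so the dimension is $[W_1\otimes L_\lambda:L_\mu]-[S':L_\mu]$. By~\eqref{derham}, $S'=V\otimes L_\lambda$, except that the summand $L_{\omega_{j+1}}$ is missing when $\lambda=\omega_j$, $j\neq-1$.
\end{proof}

\section{Extensions}

\begin{definition}
A pair $(\lambda,\mu)$ of dominant weights is \emph{exceptional} in the following cases:
\begin{enumerate}
\item[(i)] $\lambda=s\one+\veps_1+\dots+\veps_k$ and $\mu=\lambda+\veps_{k+1}+\veps_{k+2}$, where $s\in\CC$ and $0\le k\le n-2$;
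\item[(ii)] $n=3$, $\lambda_i=\lambda_{i+1}$ and $\mu=\lambda+\veps_i+\veps_{i+1}$;
\item[(iii)] $n=4$, and $(\lambda,\mu)$ or $(\mu^\vee,\lambda^\vee)$ is $\bigl((y,y,y,-y),\,(y+1,y+1,y+1,-y-1)\bigr)$ with $2y\in\ZZ_{>0}$.
\end{enumerate}
\end{definition}

Put $\zeta=\omega_{-1}+\veps_1+\veps_2=(0,0,-1,\dots,-1)$. This weight is typical.

\begin{thm}\label{thm:ext}
Let $\lambda,\mu$ be typical weights of one block, and let $i,j\in\ZZ$. Then
\begin{align*}
\dim\Ext^1(T(\lambda),T(\mu))&=[\lambda=\mu]+N_{\lambda\mu}+[(\lambda,\mu)\text{ is exceptional}],\\
\dim\Ext^1(S_j,T(\mu))&=N_{\omega_j\mu}+[j=-1,\ \mu=\zeta],\\
\dim\Ext^1(T(\lambda),S_j)&=N_{\lambda\,\omega_{j-1}}+[j=1,\ \lambda=\zeta^\vee],\\
\dim\Ext^1(S_i,S_j)&=[\,|i-j|=1\,].
\end{align*}
\end{thm}

The main work lies in the following proposition, which is proved in Section~\ref{sec:cocycles}.

\begin{prop}\label{main}
Let $\mu-\lambda\in\ZZ^n$, $d=|\mu|-|\lambda|$ and $D=\dim\Exts(T(\lambda),T(\mu))$.
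\begin{enumerate}
\item[(a)] If $(\lambda,\mu)$ is exceptional, then $D\ge1$.
\item[(b)] If $d=2$ and $\lambda,\mu$ are typical, then $D\le[(\lambda,\mu)\text{ is exceptional}]$.
\item[(c)] If $d\ge3$, $\lambda\ne\omega_{-1}$ and $\mu\ne0$, then $D\le[(\lambda,\mu)=(\omega_{-2},\zeta)\tor(\zeta^\vee,\omega_1)]$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
As in~\cite{Sh}, the nilpotent part of $E$ is an endomorphism of any module. Hence $\Ext^1=\Exts$ between non-isomorphic simple modules, and for simple $S$ there is an exact sequence
\[
0\to\Exts(S,S)\to\Ext^1(S,S)\to\End S=\CC.
\]
Let $\tilde L_\lambda=L_\lambda\otimes\CC[\epsilon]/(\epsilon^2)$, with $X\in W_0$ acting by $X+\epsilon\operatorname{tr}X$. The coinduced module $\Lambda\otimes\tilde L_\lambda$ shows that the last map is onto for typical $S$. Lemma~\ref{low} and Proposition~\ref{main} now give the first formula.

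For $S=S_j$ the last map is zero. By duality we may take $j\ge0$. A self-extension with nonzero image would have lowest component $\tilde L_{\omega_j}$, so it would map to $\Lambda\otimes\tilde L_{\omega_j}$ by the identity on that component. But there $\xi_1e_2(1\otimes v_{\omega_j})=\epsilon\,\xi_1\otimes v_{\omega_j}\ne0$, and its weight $\omega_{j+1}$ is not a weight of $S_j$.

Next we claim that, for every $\mu\ne0$,
\begin{equation}\label{SjT}
\dim\Exts(S_j,T(\mu))=N_{\omega_j\mu}+[\mu=\omega_{j+1}]+[j=-1,\ \mu=\zeta].
\end{equation}
By Lemma~\ref{low} we may assume $|\mu|\ge|\omega_j|+2$. For $j=0$ the space vanishes, because $W_1$ generates $W_{\ge1}$. Let $j\ne0$. Every map $S_{j-1}\to T(\mu)$ extends to $T_{j-1}$, so $\Exts(S_j,T(\mu))$ embeds in $\Exts(T_{j-1},T(\mu))$. Proposition~\ref{main}(c) gives the upper bound. The pair $(\omega_{-1},\zeta)$ is exceptional and $\Exts(S_0,T(\zeta))=0$, so a nonzero class in $\Exts(T_{-1},T(\zeta))$ stays nonzero on $S_{-1}$. This proves~\eqref{SjT} and the second formula. The third follows by duality.

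Finally, \eqref{derham} gives an exact sequence
\[
0\to\Hom(S_i,S_{j+1})\to\Exts(S_i,S_j)\to\Exts(S_i,T_j)\to\Exts(S_i,S_{j+1}).
\]
All the numbers $N_{\omega_i\omega_j}$ vanish. So for $j\ne0$ the third term has dimension $[j=i+1]$, and $\dim\Exts(S_i,S_j)\le[\,|i-j|=1\,]$. The same bound holds for $j=0$, by duality and because $W$ is perfect. For $i=j+1$ equality is clear. For $j=i+1\ne0$ it holds because the fourth term vanishes. The pair $(i,j)=(-1,0)$ is dual to $(0,1)$.
\end{proof}

The number $N_{\lambda,\lambda+\alpha}$ can vanish for $\alpha\in A$ with $\lambda+\alpha$ dominant, for instance when $\lambda=s\one$ and $\alpha=\veps_1$. The non-vanishing assertion in~\cite{Sh} therefore needs $\lambda$ to be away from the walls. The block decomposition is unaffected. Indeed, the weights with all $\lambda_i-\lambda_{i+1}\ge2$ are linked by the steps $\veps_a$; for every $\lambda$, some $\s^{\otimes k}\otimes L_\lambda$ has a constituent with such a highest weight; and the $S_j$ are linked to one another.

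\section{Cocycles}\label{sec:cocycles}

Put $\alpha=\mu-\lambda$, with $d=|\alpha|\ge2$. For a cocycle $\varphi$ on $T(\lambda)$, let $F(X,m)=\langle v_\mu^*,\varphi(X,m)\rangle$, and let $f(X,g)=F(X,g\otimes v_\lambda)$ be its symbol. The cocycle vanishes if $f$ vanishes on $W_1\otimes\Lambda$. For $X,Y\in W_1$ and a monomial $g$, identity~\eqref{cocycle} gives
\begin{equation}\label{XYg}
f([X,Y],g)=F(X,Y(g\otimes v_\lambda))+F(Y,X(g\otimes v_\lambda)).
\end{equation}
We call this \emph{equation} $(X,Y;g)$. When $d=2$, the equations $(X,Y;1)$ are the entire cocycle condition.

By equivariance, $F(X,g\otimes E_{ij}v_\lambda)$ equals $0$ for $i<j$, equals $\lambda_if(X,g)$ for $i=j$, and equals $-f([E_{ij},X],g)-f(X,E_{ij}g)$ for $i>j$. So \eqref{action} yields
\begin{align}
F(X,\xi_pe_k(g\otimes v_\lambda))&=(\lambda_k+[k\in g\tor k<p])f(X,\xi_pg)+[k<p]f([E_{pk},X],\xi_kg),\label{M1}\\
F(X,X_{ab}^c(g\otimes v_\lambda))&=(1-[a>c]-[b>c])f(X,X_{ab}^cg)\notag\\
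&\qquad-[b>c]f([E_{bc},X],\xi_ag)+[a>c]f([E_{ac},X],\xi_bg).\label{M2}
\end{align}
For $h=\sum h_ke_k$, $h'=\sum h_k'e_k$ and $p\ne c$, we have
\begin{equation}\label{brackets}
\begin{aligned}
[\xi_ah,\xi_bh']&=\xi_a\xi_b(h_bh'-h'_ah),&[X_{ab}^c,\xi_ph]&=(h_a+h_b-h_c)\xi_a\xi_b\xi_p\partial_c,\\
[X_{ac}^r,X_{br}^c]&=\xi_a\xi_b(e_c-e_r),&[X_{ab}^c,\xi_ch]&=\xi_a\xi_b\bigl(h+(h_a+h_b-h_c)e_c\bigr).
\end{aligned}
\end{equation}
Every equation below is obtained by substituting these formulas in~\eqref{XYg}.

We call the numbers $f(\xi_pe_k,g)$ the \emph{diagonal values}. Suppose that they vanish, that $a,b,c,p$ are distinct, and that $p\notin g$. Put
\[
x_{ab}=f(X_{ab}^c,\xi_pg),\quad x_{bp}=f(X_{bp}^c,\xi_ag),\quad x_{pa}=f(X_{pa}^c,\xi_bg),\quad x=f(\xi_a\xi_b\xi_p\partial_c,g),
\]
and regard these symbols as symmetric in their indices. The equations $(X_{ab}^c,\xi_pe_k;g)$, for $k\notin\{a,b,c,p\}$, $k=a$ and $k=c$ respectively, read
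\begin{align}
0&=(\lambda_k+[k\in g\tor k<p])x_{ab},\label{Ba}\\
x&=(\lambda_a+[a\in g\tor a<p])x_{ab}-[a<p]x_{bp}-[a>c]x_{pa},\label{Bb}\\
-x&=(\lambda_c+[c\in g\tor c<p])x_{ab}+[b>c]x_{bp}+[a>c]x_{pa}.\label{Bc}
\end{align}
If $a,b\notin g$, they also hold after any permutation of $a,b,p$.

Call an index $p$ \emph{critical} if $(\lambda_p,\mu_p)=(-1,0)$. By dominance, the critical indices form an interval, and
\begin{equation}\label{crit}
\text{if $p$ is critical and $\alpha_k=0$, then $\lambda_k\ne-[k<p]$.}
\end{equation}
The duality $(\lambda,\mu)\mapsto(\mu^\vee,\lambda^\vee)$ preserves $D$ and the statement of Proposition~\ref{main}. It reverses the order of the entries of $\alpha$ and takes critical indices to critical indices.

\begin{proof}[Proof of Proposition~\ref{main}(b),(c)]
Assume the hypotheses of (b) or (c), and let $f$ be the symbol of a cocycle that is not a coboundary. Since $\alpha$ is a weight of $W_1\otimes\Lambda$, its entries lie in $\{-1,0,1,2\}$, with at most one $-1$. There are three cases.

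\medskip\noindent\textbf{Case 1: some $\alpha_a=2$.} We show that this is impossible. A value $f(X,G)$ on monomials, with $X\in W_1$, can be nonzero only if $G=\xi_ag$ and $X$ is $\xi_ae_k$ or $X_{ab}^c$. If the diagonal values vanish and $f(X_{ab}^c,G)\ne0$, the equations $(X_{ab}^c,\xi_ae_k;g)$ give
\begin{equation}\label{two}
\lambda_k=-[k\in G\tor k<a]+[b>c](\delta_{kc}-\delta_{kb})\qquad(k\ne a).
\end{equation}

\emph{(1a) Also $\alpha_b=2$, with $a<b$.} Here $d\ge3$ and there are no diagonal values. Apply~\eqref{two} as it stands and with $a,b$ exchanged. We get $\lambda_a=-1-[a>c]$ and $\lambda_b=-1-[b>c]$, and comparing the two values of $\lambda_c$ shows that $c$ is not between $a$ and $b$. If $c\notin G$, then $(\lambda_c,\mu_c)=(0,-1)$, so $\lambda_c>\lambda_b$ with $c>b$, or $\mu_c<\mu_a$ with $c<a$. Both violate dominance, so $c\in G$. An index $k\notin G$ would have $\lambda_k=\mu_k=-[k<a]$, which is impossible as $\lambda_a<0\le\mu_a$. Now \eqref{two} gives $\lambda=\omega_{-1}$ if $c>b$ and $\mu=0$ if $c<a$. These are excluded.

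\emph{(1b) $\alpha=2\veps_a+\veps_J-\veps_c$, with $a,c\notin J$.} Again there are no diagonal values, so \eqref{two} holds for some $b\in J$. Let $d=2$. Then $\lambda_k=-[k<a]$ for all $k\ne a$ if $b<c$, and $\mu_k=-[k<a]$ for all $k\neq a$ if $b>c$. This is excluded by~\eqref{atyp}.

Let $d\ge3$. Any $p\in J\setminus\{b\}$ is critical, and $\lambda_c=[b>c]-[c<a]$. Apply \eqref{Bb} and~\eqref{Bc} to the monomial $G/\xi_p$, for which $x_{bp}=0$. Their sum gives $\lambda_a+\lambda_c+1+[c<p]=0$. If $c<p$, then $\mu_c\ge0$, so $\lambda_c=1$, $a<c$ and $\lambda_a=-3$. If $c>p$, then $\lambda_c=-1$, $c<a$ and $\lambda_a=0$. Neither is dominant.

\emph{(1c) $\alpha=2\veps_a+\veps_J$, with $a\notin J$.} For $k\ne a$ put $y_k=f(\xi_ae_k,\xi_a\xi_J)$ and $m_k=\lambda_k+[k\in J\tor k<a]$. The equations $(\xi_ae_k,\xi_ae_l;\xi_J)$ read $m_ly_k+m_ky_l=0$, so $y=0$ or $m=0$. If $J=\emptyset$, then $y\ne0$, and $\lambda$ is atypical although $d=2$. So $J\neq\emptyset$, and by duality we may assume $a<\max J$.

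Suppose $y\ne0$, so that $m=0$. The elements of $J$ are critical, hence $\mu_a\ge1$. All other $\mu_k$ are at most $0$, so $a=1$. For $p\in J$ write $\xi_J=\xi_pg'$ and $g=\xi_1g'$. Equation $(\xi_1e_p,\xi_pe_1;g)$ is $(\lambda_1+1)y_p=0$. If $J=\{2,\dots,n\}$, this forces $\lambda=\omega_{-1}$. Otherwise take any $l\notin J\cup\{1\}$. Then $\lambda_l=0$, so $l<p$, $\lambda_1\ge0$ and $y_p=0$. With $w=f(\xi_1\xi_pe_l,g)$ and $z=f(X_{1p}^l,\xi_lg)$, the equations $(\xi_1e_l,\xi_pe_1;g)$, $(\xi_1e_l,\xi_pe_l;g)$ and $(\xi_1e_p,\xi_pe_l;g)$ read
\[
w=(\lambda_1+1)y_l,\qquad z=y_l,\qquad w=-z.
\]
So $y_l=0$ as well, a contradiction.

Thus $y=0$, and $z=f(X_{ab}^c,\xi_cg)\ne0$ for some $b\in J$, some $c$ and some $g$ divisible by $\xi_a$. With $w=f(\xi_a\xi_be_c,g)$, the equations $(\xi_ae_b,\xi_be_c;g)$, $(X_{ab}^c,\xi_ce_a;g)$ and $(X_{ab}^c,\xi_ce_b;g)$ read
\[
w=-[c<b]z=(\lambda_a+1)z=(\lambda_b+[b<c])z.
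\]
So $\lambda_b=-1$ and $\lambda_a=-1-[c<b]$, while \eqref{two} gives $[b<a]+[b>c]=1$. If $b<c$, then $b<a$ and $\mu_b<\mu_a$. If $b>c$, then $a<b$ and $\lambda_a<\lambda_b$. Both are impossible.

\medskip\noindent\textbf{Case 2: $\alpha=\veps_I-\veps_c$, with $c\notin I$.} There are no diagonal values. We use \eqref{Ba}--\eqref{Bc} for $a,b,p\in I$, with $\xi_a\xi_b\xi_pg=\xi_I$. Some $x_{ab}$ is nonzero.

\emph{Let $d\ge3$.} By~\eqref{Ba}, $x_{ab}\ne0$ implies that every $p\in I\setminus\{a,b\}$ is critical. By duality we may assume that the critical indices precede $c$, so that $\lambda_c\le-1$. Fix $a<b$ with $x_{ab}\neq0$, and fix such a $p$. Exchanging the roles of the indices in~\eqref{Bb} gives $x=-[p>b]x_{pa}-[p<b]x_{ab}$.

If $b<c$, then \eqref{Bc} gives $-x=\lambda_cx_{ab}=\lambda_cx_{pa}$, whence $\lambda_c=1$, a contradiction. If $b>c$, then $x=-x_{ab}\ne0$, and $x_{pa}=0$ since $b$ is not critical. If moreover $a<c$, then \eqref{Bc} for $(p,a,b)$ gives $x=0$. If $a>c$, then $x_{bp}=0$ too, and \eqref{Bc} gives $\lambda_c=1$. So $d\ge3$ is impossible.

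\emph{Let $d=2$.} Write $I=\{i<j<l\}$, and assume by duality that $c>j$. With $\sigma=[l>c]$, equations \eqref{Bb} and~\eqref{Bc} become
\begin{gather*}
x=(\lambda_i+1)x_{ij}-x_{jl}=(\lambda_i+1)x_{il}-x_{jl}=(\lambda_j+1)x_{ij}-x_{il}=\lambda_jx_{jl},\\
x=\lambda_lx_{il}-\sigma x_{jl}=\lambda_lx_{jl}-\sigma x_{il},\qquad
-x=(\lambda_c+\sigma)x_{ij}=\lambda_cx_{il}+\sigma x_{jl}=\lambda_cx_{jl}+\sigma x_{il}.
\end{gather*}
Suppose $\sigma=1$. If $x_{il}\ne x_{jl}$, then $\lambda_c=1$, so $\lambda_i\geq1$ and $x_{ij}=x_{il}$; this gives $2x_{il}=x_{il}+x_{jl}$, which is absurd. If $x_{il}=x_{jl}\ne0$, then $\lambda_j=\lambda_l-1$, which is not dominant. If $x_{il}=x_{jl}=0$, then $\lambda_i=\lambda_j=\lambda_c=-1$, and $\lambda$ is atypical by \eqref{Ba} and~\eqref{atyp}.

Suppose $\sigma=0$ and $\lambda_c=0$. Then $x=0$ and $x_{jl}=(\lambda_i+1)x_{ij}=(\lambda_i+1)x_{il}\ne0$, so $\lambda_j=\lambda_l=0$. By~\eqref{Ba}, $\lambda_k=-[k<i]$ for all $k\neq i$, and $\lambda$ is atypical.

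Suppose $\sigma=0$ and $\lambda_c\ne0$. We may normalise $x_{ij}=x_{il}=x_{jl}=1$. Then $\lambda_i=\lambda_j=\lambda_l=-\lambda_c=x$ and $2x\in\ZZ_{>0}$. If there is an index $r\notin I\cup\{c\}$, then \eqref{Ba} and dominance give $\lambda_r=0$ and $l<r<c$. Equation $(X_{ij}^r,X_{lr}^c;1)$ then reads $-x=0$, a contradiction. So $n=4$, the pair is of type~(iii), and $D\le1$.

\medskip\noindent\textbf{Case 3: $\alpha=\veps_I$.} Let $O$ be the complement of $I$. For distinct $a,b\in I$ choose $g$ with $\xi_a\xi_bg=\xi_I$, and put
\[
y_{ak}=f(\xi_ae_k,\xi_bg),\qquad m_{ak}=\lambda_k+[k\in I\tor k<a]\qquad(k\ne a).
\]
These do not depend on $b$, and $m_{ak}=\mu_k$ for $k\in I$. By Pieri's rule and~\eqref{M1}, there is a coboundary with $y=m$. For a fixed pair $a<b$ and $k\ne a,b$, put $w_k=f(\xi_a\xi_be_k,g)$ and $z_k=f(X_{ab}^k,\xi_kg)$. Thus $z_k=0$ for $k\in I$.

For $c\in O$, the equations $(X_{ab}^c,\xi_ce_a;g)$ and $(X_{ab}^c,\xi_ce_b;g)$ read
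\begin{equation}\label{Ca}
w_c=\begin{cases}
\mu_az_c+y_{bc}-y_{ba}=\mu_bz_c+y_{ac}-y_{ab}&(c>b),\\
\mu_az_c+y_{bc}=\lambda_bz_c+y_{bc}&(a<c<b),\\
\lambda_az_c+y_{ac}+y_{ba}=\lambda_bz_c+y_{bc}+y_{ab}&(c<a).
\end{cases}
\end{equation}
Since $\mu_a\ne\lambda_b$, we get $z_c=0$ for $a<c<b$. Given this, the equations $(\xi_ae_k,\xi_be_l;g)$ say that, for all $k,l\notin\{a,b\}$,
\begin{gather}
m_{bl}y_{ak}=m_{ak}y_{bl},\qquad\mu_ay_{ab}=\mu_by_{ba},\label{Cb}\\
m_{bk}y_{ab}-m_{ak}y_{ba}=\mu_by_{bk}-\mu_ay_{ak},\label{Cc}\\
w_k=m_{bk}y_{ab}-\lambda_by_{bk}-[k<a]z_k.\label{Cd}
\end{gather}
Here \eqref{Cb} and~\eqref{Cc} are symmetric in $a,b$. For $c\in O$ and $k\notin\{a,b,c\}$, equation $(X_{ab}^c,\xi_ce_k;g)$ reads
\begin{equation}\label{Ce}
w_k=(\lambda_k+[k\in I\tor k<c])z_c-[k<c]z_k+[c<b]y_{bk}+[c<a]y_{ak}.
\end{equation}
When $d=2$, the only remaining equations are $(X_{ac}^r,X_{br}^c;1)$ for distinct $c,r\in O$:
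\begin{equation}\label{Cf}
w_c-w_r=[c<r](y_{ac}-y_{ar})+[c>r](y_{bc}-y_{br})+[c<b]z_r-[r<a]z_c.
\end{equation}
From \eqref{Ca} and~\eqref{Cd} we note that
\begin{equation}\label{Z}
\text{if $y=0$ and $z_c\ne0$, then $a$ and $b$ are critical.}
\end{equation}

\emph{(3a) $d\ge3$.} We first show that $y\ne0$ for every nonzero cocycle. Suppose that $y=0$ and $z_c\ne0$. By \eqref{Z} and~\eqref{Ce}, all of $I$ is critical. Apply \eqref{Ba}--\eqref{Bc}, with a third index $p\in I$ and a monomial divisible by $\xi_c$, so that $x_{ab}=\pm z_c$. By \eqref{Ba} and~\eqref{crit}, $O=\{c\}$. So $c=1$ or $c=n$.

If $c=n$, then $\lambda_n\le-2$ because $\lambda\ne\omega_{-1}$. Now \eqref{Bc} gives $x_{ab}=x_{bp}=x_{pa}$, and \eqref{Bb} gives $x=-x_{ab}$. Hence $\lambda_n=0$, a contradiction.

If $c=1$, then $\lambda_1\ge1$ because $\mu\ne0$. Order the three indices as $i<j<l$. Then \eqref{Bb} gives $x=-x_{jl}-x_{il}=-x_{jl}-x_{ij}$, while \eqref{Bc} gives $-x=\lambda_1x_{ab}+x_{ij}+x_{il}+x_{jl}$ for each of the three pairs $\{a,b\}$. So the three values $x_{ab}$ are equal and $\lambda_1=-1$, again a contradiction.

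It remains to determine $y$ modulo coboundaries. Suppose that all of $I$ is critical. Since $\lambda\ne\omega_{-1}$, there is some $l\in O$. The number $m_{al}$ is independent of $a$, and it is nonzero by~\eqref{crit}. By~\eqref{Cb}, subtracting a coboundary makes $y_{al}=0$ for all $a$, and then $y=0$. This contradicts the choice of $f$.

So $\mu_p\ne0$ for some $p\in I$. By~\eqref{Cb} we can arrange that $y_{ap}=0$ for all $a\ne p$. Then \eqref{Cb} gives $y_{pa}=0$ for $a\in I\setminus\{p\}$. It also gives $y_{ak}=0$ whenever $a\ne p$ and $I\not\subseteq\{a,p,k\}$. By~\eqref{Cc}, $\mu_py_{pk}=\mu_ay_{ak}$ for $k\ne a,p$, so $y_{pk}=0$ for $k\in O$.

As $y\ne0$, we must have $I=\{a,b,p\}$, and the only nonzero entries of $y$ are among $y_{ab},y_{ba}$. By~\eqref{Cc}, $y_{ab}=y_{ba}=u\ne0$ and $\mu_a=\mu_b=0$. In particular $D\le1$. By~\eqref{Cb} for the pair $a,p$, we have $\lambda_l=-[l<p]$ for $l\in O$. By duality we may assume $a<b<p$, and then dominance forces $(a,b,p)=(1,2,n)$. Equation $(X_{12}^n,\xi_ne_1;\xi_n)$ reads $w_n=y_{2n}-y_{21}+y_{n1}=-u$, whereas \eqref{Cd} gives $w_n=\mu_nu$. So $\mu_n=-1$ and $(\lambda,\mu)=(\omega_{-2},\zeta)$. This completes~(c).

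\emph{(3b) $d=2$, $I=\{a<b\}$, and neither $m_a$ nor $m_b$ vanishes identically on $O$.} By~\eqref{Cb} we can arrange that $y_{ak}=y_{bk}=0$ for $k\in O$. Suppose some $c$ satisfies $a<c<b$. Then $w_c=0$ by~\eqref{Ca}, so $(\lambda_c+1)y_{ab}=\lambda_cy_{ba}=0$ by \eqref{Cc} and~\eqref{Cd}. Hence one of $y_{ab},y_{ba}$ vanishes, and by~\eqref{Cc} both do. Since $c$ is not critical, \eqref{Z} gives $z=0$, a contradiction.

So $b=a+1$. Write $m_k=m_{ak}=m_{bk}$ and $q_k=\lambda_k+[k>b]$ for $k\in O$. Then $y_{ab}=y_{ba}=u$ by~\eqref{Cc}, and \eqref{Ca}, \eqref{Cb}, \eqref{Cd} give
\[
(\mu_a-\mu_b)u=0,\qquad q_cu=\mu_az_c=\mu_bz_c\quad(c\in O).
\]
As $f\ne0$, we have $\mu_a=\mu_b$. If $n=3$, the pair is of type~(ii). The relation $q_cu=\mu_az_c$ is then nontrivial, since $\lambda\ne\omega_{-1}$ and $\mu\ne0$. So $D\le1$.

Let $n\ge4$, and put $z'_c=z_c-u$. For distinct $k,c\in O$, equation~\eqref{Ce} becomes
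\begin{equation}\label{zprime}
(\lambda_k+1)z'_c=z'_k\quad(b<k<c),\qquad-\lambda_kz'_c=z'_k\quad(c<k<a),\qquad m_kz'_c=0\quad\text{otherwise.}
\end{equation}
We claim that $z'=0$. By~\eqref{Cf}, $q_cu=q_ru$ if $c,r$ lie on the same side of $I$, and $z_c=z_r$ if they lie on opposite sides. If $\mu_a\ne0$, it follows that $z'_c$ is independent of $c$. Then \eqref{zprime} gives $m_kz'_c=0$ for all $k\in O$, so $z'=0$.

If $\mu_a=0$, all $m_k$ are nonzero by~\eqref{crit}. So $z'_c=0$ unless $(a,c)=(1,n)$ or $(b,c)=(n,1)$. In the first case, $z_n'\ne0$ would give $\lambda_k=-1$ for all $k<n$. In the second, $z'_1\ne0$ would give $\mu_k=0$ for all $k>1$. Both contradict typicality, and the claim follows.

Thus $z_c=u\ne0$ and $q_c=\mu_a$ for all $c\in O$. The pair is of type~(i), and $D\le1$.

\emph{(3c) $d=2$, and $m_a$ or $m_b$ vanishes on $O$.} Duality exchanges these two conditions. If $m_a=0$ on $O$, then either $a=1$, or $O$ precedes $a$ and $m_b=0$ on $O$ as well. So we may assume that $a=1$ and that $\lambda_k=0$ for $k\in O$.

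Suppose $b>2$. Then $b=n$ by dominance, and $\mu_b\ne0$ by typicality. On $O$ we have $m_{bk}=1$, $z_k=0$ and, by~\eqref{Cb}, $y_{ak}=0$. Equations \eqref{Ca} and~\eqref{Cd} give $y_{ab}=\mu_by_{bk}$ for $k\in O$. Subtracting a coboundary makes $y_{ab}$ and all these $y_{bk}$ vanish. Then $y_{ba}=0$ by~\eqref{Cb}, so $f$ is a coboundary, a contradiction.

So $b=2$, and $\lambda_2\ge1$ by typicality. We can arrange that $y_{12}=y_{21}=0$. By~\eqref{Cc}, $y_{1k}=\mu_2\eta_k$ and $y_{2k}=\mu_1\eta_k$ for some numbers $\eta_k$, $k\in O$. Then \eqref{Cd} and~\eqref{Ca} give
\[
w_k=-\lambda_2\mu_1\eta_k,\qquad z_k=-\mu_2\eta_k,\qquad(\mu_1-\mu_2)\eta_k=0.
\]
If $n=3$, the pair is of type~(ii), and $D\le1$. If $n\ge4$, then \eqref{Ce} with $c=3$ gives $\eta_k=0$ for $k\ge4$. With $(k,c)=(3,4)$ it gives $(\lambda_2\mu_1+\mu_2)\eta_3=0$. So $f=0$, a contradiction. This completes~(b).
\end{proof}

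\begin{proof}[Proof of Proposition~\ref{main}(a)]
In case~(i), let $L_\lambda=\Lambda^k\otimes\det^s$ and $L_\mu=\Lambda^{k+2}\otimes\det^s$. Define an equivariant cochain by
\[
\varphi(X,\xi\otimes v)=X(\xi)v\quad(X\in W_1,\ \xi\in V),\qquad\varphi(X,1\otimes v)=X(v)+s\operatorname{div}(X)v\quad(X\in W_2),
\]
where $\operatorname{div}(g\partial_c)=\partial_cg$. Its symbol has $y_{ab}=y_{ba}=z_c=1$, $y_{ac}=y_{bc}=0$ and $w_c=\lambda_c$ for $c\in O$. These values satisfy \eqref{Ca}--\eqref{Cf}.

In case~(ii), assume $i=1$ by duality. Take $y_{12}=y_{21}=\mu_1$, $y_{13}=y_{23}=0$, $z_3=\lambda_3+1$ and $w_3=\lambda_3\mu_1$. Condition~\eqref{prv} requires $y_{12}=y_{21}$ and $y_{13}=y_{23}$, and also $z_3=y_{12}-y_{13}$ if $\lambda_2=\lambda_3$. So these values form a symbol, and they satisfy \eqref{Ca}--\eqref{Cd}.

In both cases the cocycle is not a coboundary when $\lambda\notin\ZZ^n$, since then $m_{ac}\ne0$. Adding a multiple of $\one$ to both weights keeps the terms of the cochain complex fixed and changes its differential polynomially. By semicontinuity, as in~\cite{Sh}, $D\ge1$ for all values of the shift.

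In case~(iii), assume $\lambda=(y,y,y,-y)$. Then $\alpha$ is the highest weight of $W_2$; let $\pi\colon W_2\otimes L_\lambda\to L_\mu$ be the Cartan projection. Put $\varphi(X,\xi\otimes v)=\pi(\xi X\otimes v)$ for $X\in W_1$, and $\varphi(X,1\otimes v)=y\,\pi(X\otimes v)$ for $X\in W_2$. Up to scale, its symbol has $x_{ab}=1$ and $x=y$. This satisfies \eqref{Bb} and~\eqref{Bc}, which for $n=4$ are all the equations. There are no coboundaries of this weight.
\end{proof}

\section{Equivalences of blocks}

By Theorem~\ref{thm:ext}, translation by $(s-t)\one$ identifies the Ext-quivers of $\M_t$ and $\M_s$ for $s,t\notin\ZZ$, apart from the extra arrows~(iii) of the block $\M_{1/2}$ for $n=4$. The categories behave quite differently.

\begin{thm}\label{thm:blocks}
Let $n\ge3$ and $s,t\in\CC$. The blocks $\M_s$ and $\M_t$ are equivalent as $\CC$-linear categories if and only if $s-t\in\ZZ$. They are equivalent as abstract categories if and only if $s-\sigma(t)\in\ZZ$ for some field automorphism $\sigma$ of\/~$\CC$.
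\end{thm}

\begin{cor}
Shomron's conjecture is false for every $n\ge3$, even without linearity. For example, $\M_{1/2}$ and $\M_{1/3}$ are not equivalent as abstract categories.
\end{cor}

The proof needs two lemmas. The \emph{depth} of $\lambda$ is $\min_i(\lambda_i-\lambda_{i+1})$, and \emph{deep} means of depth greater than a sufficiently large constant. \emph{Generic} means outside a proper Zariski closed subset of $\CC^n$. The generic deep weights of any block are Zariski dense. For $t\notin\ZZ$, let $\Gamma_t$ be the Ext-quiver of $\M_t$ with loops and multiplicities discarded.

\begin{lemma}\label{rigid}
Let $s,t\notin\ZZ$, and let $\pi\colon\Gamma_t\to\Gamma_s$ be an isomorphism. Then there is $\tau\in(s-t)\one+\ZZ^n$ such that $\pi(\lambda)=\lambda+\tau$ for all deep $\lambda$.
\end{lemma}
\begin{proof}
The successors of a vertex $\lambda$ of depth at least $2$ are the $\lambda+\alpha$, $\alpha\in A$. Every other vertex has fewer successors. Indeed, if $\lambda_i-\lambda_{i+1}\le1$, the steps $\veps_{i+1}+\veps_b-\veps_i$ are lost. A vertex is the source of at most one exceptional arrow, and in that case $\lambda_i=\lambda_{i+1}$ for some $i$, so the step $\veps_{i+1}$ is lost too. Hence $\pi$ preserves the set of vertices of depth at most~$1$. It also preserves the directed distance to this set, which is the integer part of half the depth.

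Let $\lambda$ be deep. A path $\lambda\to\lambda+\alpha\to\lambda+\alpha+\beta$ is the only path of length two between its ends exactly when $\alpha=\beta\in A'$. So there is a permutation $w_\lambda$ of $A'$ such that $\pi(\lambda+k\alpha)=\pi(\lambda)+kw_\lambda(\alpha)$ for $\alpha\in A'$ and $0\le k\le3$. Let $\lambda'=\lambda+\veps_a$. The vectors $\pi(\lambda')-\pi(\lambda)$ and $\pi(\lambda'+3\alpha)-\pi(\lambda+3\alpha)$ lie in $A$, so their entries are $0$ or $\pm1$. They differ by $3(w_{\lambda'}(\alpha)-w_\lambda(\alpha))$, so $w_{\lambda'}=w_\lambda$. Thus $w_\lambda=w$ is constant on deep weights.

An integral relation among the elements of $A'$ gives a closed walk, so $w$ extends to a linear map of $\mathbb R^n$ of finite order. It preserves $|\cdot|$ and fixes $\one$. It preserves the $S_n$-invariant form $\sum_{\alpha\in A'}\alpha\otimes\alpha$, so it is orthogonal on the hyperplane $|\nu|=0$. If $\nu\in\ZZ A'$ is dominant and $\lambda$ is deep enough, then $\pi(\lambda+k\nu)=\pi(\lambda)+kw(\nu)$ for all $k\ge0$. So $w$ preserves the dominant chamber and is a diagram automorphism. It fixes $\theta$, the only dominant element of $A'$. Since $\theta_1-\theta_2=0<\theta_{n-1}-\theta_n$, we get $w=1$.

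Finally, $2\veps_a$ is a sum of two elements of $A'$, so $\pi(\lambda+2\veps_a)=\pi(\lambda)+2\veps_a$. The step from $\pi(\lambda)$ to $\pi(\lambda+\veps_a)$ is not in $A'$, so it is some $\veps_b$ with $2\veps_a-\veps_b\in A$. This forces $b=a$.
\end{proof}

We now describe the quadratic relations. For generic deep $\lambda$ and $\alpha\in A$, each class in the space $\Ext^1(T(\lambda),T(\lambda+\alpha))$ has a unique representative vanishing on $VE$. Its symbol identifies this space with $\s_\alpha^*$, the dual of the weight space $\s_\alpha$. For $\gamma\in A+A$, let
\[
\K(\lambda,\gamma)\subseteq\bigoplus_\alpha\s^*_{\gamma-\alpha}\otimes\s_\alpha^*
\]
be the kernel of the Yoneda product with values in $\Ext^2(T(\lambda),T(\lambda+\gamma))$. We view an element $p$ of the direct sum as a bilinear form on $W_1$ that vanishes when either argument lies in $VE$, and put $(\sym p)(X,Y)=p(X,Y)+p(Y,X)$. For a set $\Sigma$ of first steps $\alpha$, let $\K_\Sigma$ consist of the elements of $\K$ supported on $\Sigma$.

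For $\nu\in\CC^n$ define $\chi_\nu\colon W_1\to V$ by $\chi_\nu(\xi_pe_k)=\nu_k\xi_p$ and $\chi_\nu(X_{ab}^c)=0$. Let $H=\ker\chi_\nu$. For generic $\nu$ we have $W_1=H\oplus VE$, and \eqref{brackets} shows that $[H,H]=W_2$.

\begin{lemma}\label{limit}
For generic deep $\lambda$, the space $\K(\lambda,\gamma)$ is given by a rational function of $\lambda$ that does not depend on the block. If $\gamma$ is not a weight of $W_2$, it depends only on the differences $\lambda_i-\lambda_j$. For generic $\nu$,
\[
\lim_{R\to\infty}\K(R\nu,\gamma)=\K^\infty:=\{\,p\mid\sym p=\psi\circ[\ ,\ ]\text{ on }H\times H\text{ for some }\psi\in(W_2)_\gamma^*\,\}.
\]
Likewise $\K_\Sigma(R\nu,\gamma)\to\K^\infty_\Sigma$, provided that every symmetric form of weight $\gamma$ on $H$ equals $\sym p-\psi\circ[\ ,\ ]$ for some $\psi$ and some $p$ supported on $\Sigma$.
\end{lemma}
\begin{proof}
Write $p=\sum\varphi_i'\otimes\varphi_i$, where $\varphi_i\colon W_1\otimes L_\lambda\to L_{\lambda+\alpha_i}$. The $\varphi_i$ define an extension $M$ of $T(\lambda)$ by $\bigoplus T(\lambda+\alpha_i)$. It is coinduced from $L_\lambda\oplus\bigoplus L_{\lambda+\alpha_i}$, on which $W_1$ acts through the $\varphi_i$. The Yoneda product vanishes exactly when $(\varphi_i')$ is the restriction of a class in $\Ext^1(M,T(\lambda+\gamma))$. Any such extension is semisimple over $W_0$, because its three layers are so and have no composition factor in common.

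The symbol of the composite $\sum\varphi_i'(X,\varphi_i(Y,\cdot))$ is $J(\lambda)p$, where $J$ is the fusion operator of $\gl(n)$ on $\s^*\otimes\s^*$. This operator is a rational function of the differences $\lambda_i-\lambda_j$, and $J(R\nu)\to1$ for regular $\nu$; see~\cite{ES}. For deep $\lambda$, condition~\eqref{prv} is vacuous. Hence \eqref{cocycle} shows that $p\in\K(\lambda,\gamma)$ if and only if
\begin{equation}\label{cup}
\sym J(\lambda)p=\delta_\lambda f\quad\text{for some }f\in(W_2\oplus W_1\otimes V)_\gamma^*,
\end{equation}
where $(\delta_\lambda f)(X,Y)$ is the left side minus the right side of equation $(X,Y;1)$. The map $\delta_\lambda$ is affine-linear in $\lambda$, which proves rationality.

Put $\lambda=R\nu$ and $f=(\psi,f'/R)$. By \eqref{M1} and~\eqref{M2}, $\delta_\lambda$ tends to the map
\[
\delta_\infty(\psi,f')(X,Y)=\psi([X,Y])-f'(X,\chi_\nu Y)-f'(Y,\chi_\nu X).
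\]
The image of $\delta_\infty$ consists of the symmetric forms of weight $\gamma$ whose restriction to $H\times H$ has the form $\psi\circ[\ ,\ ]$. Since $[H,H]=W_2$, its kernel consists of the pairs $(0,\beta(\chi_\nu\cdot,\cdot))$ with $\beta\in(\Lambda^2)_\gamma^*$. For generic $\lambda$, the coboundaries form a subspace of $\ker\delta_\lambda$ of the same dimension. So the rank does not drop in the limit, and $\operatorname{im}\delta_{R\nu}\to\operatorname{im}\delta_\infty$. The condition on $\Sigma$ says that $\sym$ maps the forms supported on $\Sigma$ onto the cokernel of $\delta_\infty$, and it holds trivially when $\Sigma$ contains all first steps. The kernels of maps converging to a surjection converge to its kernel, which gives both limits.

Suppose that $\gamma$ is not a weight of $W_2$. Then it is not a weight of $\Lambda^2$ either. The left side of~\eqref{cup} vanishes on $W_1\times VE$. Since $\chi_\nu\colon VE\to V$ is bijective, the vanishing of $\delta_\infty f$ on $W_1\times VE$ forces $f=0$. The same therefore holds for $\delta_\lambda$ with $\lambda$ generic. So \eqref{cup} reduces to $\sym J(\lambda)p=0$, which involves only the differences.
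\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The algebra $W$ is defined over $\mathbb Q$, so twisting the scalars by $\sigma$ gives an equivalence $\M_t\to\M_{\sigma(t)}$. This proves sufficiency.

Conversely, let $\Phi\colon\M_t\to\M_s$ be an equivalence. By Theorem~\ref{thm:ext}, only the principal block has a simple object without self-extensions, so we may assume $s,t\notin\ZZ$. The functor $\Phi$ is additive and induces an automorphism of each field $\End T(\lambda)=\CC$. The left and right actions of scalars on $\Ext^1$ agree, so these automorphisms coincide along arrows, and hence are all equal to a single $\sigma$. If $\Phi$ is linear, then $\sigma=1$. After twisting by $\sigma^{-1}$ we may assume that $\Phi$ is linear on $\Ext^1$ between simple modules, and we must show that $s-t\in\ZZ$.

By Lemma~\ref{rigid}, $\Phi T(\lambda)\cong T(\lambda+\tau)$ for deep $\lambda$. So $\Phi$ induces automorphisms $\kappa_\alpha(\lambda)$ of the spaces $\s_\alpha^*$ which together carry $\K(\lambda,\gamma)$ to $\K(\lambda+\tau,\gamma)$. It suffices to show that some coordinate of $\tau$ is zero. We use the fact that a rational function which is $\tau$-periodic on a Zariski dense set is constant in the direction $\tau$.

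\medskip\noindent\textbf{The case $n\ge4$.} We construct lines in the $(n-2)$-dimensional space $\s^*_{\veps_1}$ that are respected by $\Phi$. The dual of this space is identified with $H_{\veps_1}=\{\xi_1h\mid h_1=0,\ \nu(h)=0\}$.

First let $\gamma=\veps_1+\veps_a+\veps_b-\veps_c$, with $1,a,b,c$ distinct. Let $\Sigma$ contain exactly one element of each pair $\{\alpha,\gamma-\alpha\}\subset A$, and let $\veps_1\in\Sigma$. The condition of Lemma~\ref{limit} holds, and $\K_\Sigma$ is a line because $\dim(W_2)_\gamma=1$. Since $\dim\s_{\gamma-\veps_1}=1$, the component of $\K_\Sigma$ at $\veps_1$ determines a line $\ell_{ab}^c(\lambda)\subset\s_{\veps_1}^*$. By~\eqref{brackets}, this line tends to the one spanned by $h_a+h_b-h_c$.

Next let $\gamma=\veps_2+\veps_3$. Let $\Sigma$ omit both elements of each of the pairs $\{\veps_2+\veps_1-\veps_r,\ \veps_3+\veps_r-\veps_1\}$, $r\ge4$. Let it contain exactly one element of every other pair, with $\veps_1\in\Sigma$. The omitted pairs have the linearly independent brackets $\xi_2\xi_3(e_1-e_r)$, so the condition of Lemma~\ref{limit} holds. The space $\K_\Sigma^\infty$ is the line given by $\psi(\xi_2\xi_3e_k)=1$ for $k\ne2,3$. Its component at $\veps_1$ is $\psi([X_{23}^1,\xi_1h])=\sum h_k$. We obtain a line $\ell(\lambda)$ tending to the one spanned by $\sum h_k$.

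Divide $\s_{\veps_1}^*$ by the lines $\ell_{23}^k$, $5\le k\le n$. Let $I(\lambda)$ be the cross-ratio of $\ell_{23}^4,\ell_{24}^3,\ell_{34}^2,\ell$ in the two-dimensional quotient. It is rational and $\tau$-periodic, so $I_0(\nu)=\lim I(R\nu)$ is constant in the direction $\tau$.

To compute $I_0$, impose $h_k=h_2+h_3$ for $k\ge5$, and use the coordinates
\[
u_1=h_2+h_3-h_4,\qquad u_2=h_2+h_4-h_3,\qquad u_3=h_3+h_4-h_2.
\]
Then $2\sum h_k=2(n-3)u_1+(n-2)(u_2+u_3)$ and $2\nu(h)=\sum P_iu_i$, where, with $S=\sum_{k\ge5}\nu_k$,
\[
P_1=\nu_2+\nu_3+2S,\qquad P_2=\nu_2+\nu_4+S,\qquad P_3=\nu_3+\nu_4+S.
\]
Eliminating $u_3$ by means of $\nu(h)=0$ gives, for a suitable ordering of the four lines,
\[
I_0=\frac{P_2\,\bigl(2(n-3)P_3-(n-2)P_1\bigr)}{(n-2)\,P_1\,(P_3-P_2)}.
\]
The four linear factors are pairwise non-proportional, so each of them vanishes at $\tau$. Hence $2\tau_4=(P_2+P_3-P_1)(\tau)=0$.

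\medskip\noindent\textbf{The case $n=3$.} Now $A$ consists of the $\veps_c$ and the $\beta_c=\one-2\veps_c$. All $\s_\alpha$ are one-dimensional, so the $\kappa_\alpha(\lambda)$ are nonzero scalars. The path with first step $\alpha$ and second step $\beta$ is rescaled by $\kappa_{\alpha,\beta}(\lambda)=\kappa_\alpha(\lambda)\kappa_\beta(\lambda+\alpha)$. For a function $G$ put $\Delta_\alpha G(\lambda)=G(\lambda+\alpha)/G(\lambda)$, and abbreviate $\Delta_{\beta_c}$ to $\Delta_c$. Write $G\approx G'$ if $G/G'=\Delta_\tau Q$ on generic deep weights, for some nonzero rational function $Q$ of the differences $\lambda_i-\lambda_j$.

Let $\alpha\in A\setminus\{\beta_c,\veps_c\}$. Then $\gamma=\beta_c+\alpha$ is not a weight of $W_2$, and $\K^\infty$ is the line of antisymmetric forms. By Lemma~\ref{limit}, $\K(\lambda,\gamma)$ is a line with nonzero coordinates on the paths $(\beta_c,\alpha)$ and $(\alpha,\beta_c)$, and their ratio depends only on the differences. Hence $\kappa_{\beta_c,\alpha}\approx\kappa_{\alpha,\beta_c}$. That is,
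\[
\Delta_c\kappa_\alpha\approx\Delta_\alpha\kappa_{\beta_c}\qquad(\alpha\ne\veps_c),
\]
the case $\alpha=\beta_c$ being trivial. Put $G=\Delta_2\kappa_{\beta_1}\approx\Delta_1\kappa_{\beta_2}$. Using $c=1$ when $\alpha\ne\veps_1$, and $c=2$ otherwise, we get $\Delta_1\Delta_2\kappa_\alpha\approx\Delta_\alpha G$ for all $\alpha\in A$. Therefore
\begin{equation}\label{gauge}
\Delta_1\Delta_2\kappa_{\alpha,\beta}\approx\Delta_{\alpha+\beta}G\qquad(\alpha,\beta\in A).
\end{equation}

For $\gamma=\veps_1+\veps_2$ there are four paths, and $\K(\lambda,\gamma)$ is a hyperplane. In its equation, let $r(\lambda)$ be the coefficient of the path $(\veps_3,\beta_3)$ divided by that of the path $(\veps_1,\veps_2)$. To find its limit, use $X_{12}^3$ and the vectors $\xi_a(e_b-e_c)$, with $(a,b,c)$ cyclic, as basis vectors modulo $VE$. The latter are represented in $H$ by
\[
Y_a=\frac{2\,\xi_a(\nu_ce_b-\nu_be_c)}{\nu_b+\nu_c}.
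\]
By~\eqref{brackets},
\[
[X_{12}^3,Y_3]=\frac{2(\nu_2-\nu_1)}{\nu_1+\nu_2}\,\xi_1\xi_2e_3,\qquad
[Y_1,Y_2]=\frac{4\nu_3(\nu_1-\nu_2)}{(\nu_1+\nu_3)(\nu_2+\nu_3)}\,\xi_1\xi_2e_3.
\]
So $r$ is a nonzero rational function, and
\[
r_0(\nu):=\lim r(R\nu)=\frac{2\nu_3(\nu_1+\nu_2)}{(\nu_1+\nu_3)(\nu_2+\nu_3)}.
\]

Since $\Phi$ respects $\K$, we have $\Delta_\tau r=\kappa_{\veps_1,\veps_2}/\kappa_{\veps_3,\beta_3}$. By~\eqref{gauge}, $\Delta_\tau\Delta_1\Delta_2r\approx1$. So $Q\cdot\Delta_1\Delta_2r$ is $\tau$-periodic for some rational function $Q$ of the differences. Write $\partial_v$ for the derivative in the direction $v$. As $\partial_\one Q=0$, we obtain
\[
\partial_\tau\partial_\one\log\Delta_1\Delta_2r=0.
\]
Expand the left side in homogeneous terms at infinity. Each of the factors $\nu_a+\nu_b$ of $r_0$ is killed by $\partial_{\beta_1}$ or $\partial_{\beta_2}$, so the term of degree $-4$ is
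\[
\partial_\tau\partial_\one\partial_{\beta_1}\partial_{\beta_2}\log r_0=-6\tau_3/\nu_3^4.
\]
Hence $\tau_3=0$.
\end{proof}

Duality gives an anti-equivalence between $\M_t$ and $\M_{-t}$. So Theorem~\ref{thm:blocks} also shows that $\M_s$ and $\M_t$ are linearly anti-equivalent exactly when $s+t\in\ZZ$, and that $\M_0$ and $\M_{1/2}$ are the only blocks with a linear self-duality.

\end{document}
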